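# Deformations of reducible representations of 3-manifold groups by a determinant and a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract** Heusener and Porti determined the $\mathrm{PSL}_2(\mathbb C)$ representation and character varieties of a rational homology circle near a simple zero of the twisted Alexander polynomial. We give a short proof of their theorems that uses no obstruction theory. A determinant bounds the tangent space of the non-abelian part from above, and a Heegaard splitting bounds its dimension from below.

## 1 Introduction

This note gives a new proof of the main results of [HP05]. Throughout, $M$ is a compact, connected, orientable 3-manifold with torus boundary and first Betti number one. Put $\Gamma=\pi_1(M)$ and $G=\mathrm{PSL}_2(\mathbb C)=\mathrm{PGL}_2(\mathbb C)$, and let square brackets denote the class of a matrix in $G$. For a space $Y$, write $R(Y)=\operatorname{Hom}(\pi_1(Y),G)$. Each homomorphism $\alpha\colon\Gamma\to\mathbb C^*$ determines a diagonal representation
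$$\rho_\alpha(\gamma)=\begin{bmatrix}\alpha(\gamma)&0\\0&1\end{bmatrix}.$$

The problem is to describe $R(M)$ near $\rho_\alpha$, and in particular to decide whether $\rho_\alpha$ is a limit of irreducible representations, meaning those without a fixed point in $P^1(\mathbb C)$. Problems of this kind are treated in [FK, He, HK] for $\mathrm{SU}(2)$, in [Sh, BA00, HPS] for $\mathrm{SL}_2(\mathbb C)$, and in [Li] for $\mathrm{SL}_2(\mathbb R)$.

Fix an epimorphism $\phi\colon\Gamma\to\mathbb Z$, let $\Lambda=\mathbb C[t^{\pm1}]$, and set
$$\alpha_t(\gamma)=\alpha(\gamma)\,t^{\phi(\gamma)}.$$
Let $\Delta_\alpha(t)$ be the order of the $\Lambda$-module $H_1(\Lambda\otimes_\Gamma C_*(\widetilde M))$, where $\Gamma$ acts on $\Lambda$ through $\alpha_t$. The order is $0$ if the module is not torsion. We call $\alpha$ a *simple zero of the Alexander invariant* if $\Delta_\alpha$ has a simple zero at $t=1$. This is the condition of [HP05]: there one writes $\alpha=\sigma a^{\phi}$, and then $\Delta_\alpha(t)=\Delta^{\phi_\sigma}(at)$.

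**Theorem 1.1** (Heusener–Porti) *Let $\alpha$ be a simple zero of the Alexander invariant. Exactly two irreducible components $V_0,V_1$ of $R(M)$ pass through $\rho_\alpha$. The component $V_0$ has dimension $3$ and consists of abelian representations. The component $V_1$ has dimension $4$ and contains irreducible representations. Both are smooth at $\rho_\alpha$, and they meet transversely along its orbit: their tangent spaces span the Zariski tangent space of $R(M)$ and intersect in the tangent space of the orbit.*

Let $X(M)=R(M)/\!/G$ be the variety of characters, and let $\chi_\alpha$ be the image of $\rho_\alpha$.

**Theorem 1.2** (Heusener–Porti) *Under the same hypothesis, exactly two irreducible components of $X(M)$ pass through $\chi_\alpha$, namely the quotients of $V_0$ and $V_1$. They are curves, they are smooth at $\chi_\alpha$, and they meet transversely there.*

The proof in [HP05], like that in [HPS], starts from the non-abelian triangular representation of Burde [Bu] and de Rham [dR]. A cup product computation gives its cohomology. An infinite sequence of obstructions is shown to vanish by restriction to $\partial M$, and Artin's theorem then gives smoothness. The structure at $\rho_\alpha$ and $\chi_\alpha$ comes from the quadratic cone and an étale slice. The extensions to $\mathrm{SL}_n(\mathbb C)$ in [HP15, BH] follow the same plan.

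We keep the triangular representation, and also the normalization that one generator is diagonal ([BA02], [HP05, §9]). The other steps are replaced by the following argument. If $x$ and $y$ are the vectors of upper and lower entries of the other generators, the off-diagonal relations read $Px=0$ and $Qy=0$, where $P$ and $Q$ are square matrices that deform Alexander matrices. So $\det P$ vanishes on the closure of the set of solutions with $x\neq0$. At a simple zero, this forces the tangent space of that closure into a plane. A Heegaard splitting shows that the closure has dimension at least two, so it is a smooth surface. Theorem 1.2 then follows from Theorem 1.1 by elementary invariant theory.

The dimension bound is a variant of Thurston's [CS, Prop. 3.2.1], which assumes irreducibility and nontriviality on the boundary. We prove it in Casson's setting [AM]. Falbel and Guilloux [FG] already obtained Thurston's bound by counting codimension in the representation variety of a closed surface. What matters here is that such a count works at a triangular representation, with no hypothesis on the boundary. The function $\det P$ plays the role that Riley's polynomial [Ri] plays for two-bridge knots.

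Section 2 expresses the hypothesis in terms of determinants, and Section 3 contains the dimension bound. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. From now on, $\alpha$ is a simple zero of the Alexander invariant.

## 2 Twisted Alexander matrices

Since $\partial M\ne\emptyset$ and $\chi(M)=0$, we can build $M$ by attaching $n$ two-handles to a handlebody $H$ of genus $n+1$, for some $n$. Thus $M$ is homotopy equivalent to the 2-complex of a presentation
$$\Gamma=\langle g_0,\dots,g_n\mid r_1,\dots,r_n\rangle .$$
Let $F$ be the free group on $g_0,\dots,g_n$.

**Lemma 2.1** *The homomorphism $\alpha$ is nontrivial.*

*Proof.* Suppose that $\alpha=1$. Then $H_0(M;\Lambda)=\Lambda/(t-1)=\mathbb C$, and the universal coefficient theorem gives
$$H_1(M;\mathbb C)\cong \big(H_1(M;\Lambda)\otimes_\Lambda\mathbb C\big)\oplus\mathbb C .$$
The left side has dimension one, so the first summand vanishes. Hence $\Delta_\alpha(1)\neq0$, a contradiction. ∎

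Number the generators so that $\alpha(g_0)\neq1$. For a homomorphism $z$ from $F$ to the units of a commutative ring, let
$$A(z)=\Big(z\big(\partial r_i/\partial g_j\big)\Big)_{1\le i,j\le n}$$
be the matrix of Fox derivatives with the column of $g_0$ omitted. The second half of the next lemma is the classical symmetry of Alexander polynomials (compare [Mi]).

**Lemma 2.2** *Both $\det A(\alpha_t)$ and $\det A(\alpha_t^{-1})$ have a simple zero at $t=1$.*

*Proof.* Let $\mathcal O$ be the localization of $\Lambda$ at $(t-1)$. For $\beta=\alpha_t^{\pm1}$, let $H_*(M;\beta)$ be the homology of $\mathcal O\otimes_\Gamma C_*(\widetilde M)$, with $\Gamma$ acting on $\mathcal O$ through $\beta$. Let $H^*(M;\beta)$ be the cohomology of the $\mathcal O$-dual complex.

Since $\beta(g_0)-1$ is a unit, the 0-cell and the 1-cell $g_0$ span a contractible subcomplex. The quotient is $\mathcal O^n\to\mathcal O^n$, in degrees $2$ and $1$, with matrix $A(\beta)$. Therefore $H_0(M;\beta)=0$ and
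$$\operatorname{length}H_1(M;\beta)=\operatorname{ord}_{t=1}\det A(\beta).\tag{1}$$
For $\beta=\alpha_t$ this length is one by hypothesis, which proves the first assertion. It also follows that $H^1(M;\alpha_t)=0$ and that $H^2(M;\alpha_t)$ has length one.

Poincaré duality gives $H^k(M;\alpha_t)\cong H_{3-k}(M,\partial M;\alpha_t^{-1})$. So, with coefficients $\alpha_t^{-1}$, there is an exact sequence
$$0\to H_1(\partial M)\to H_1(M)\to H_1(M,\partial M)\to H_0(\partial M)\to0$$
in which $H_1(M,\partial M)$ has length one. The chain complex of the torus is $\mathcal O\to\mathcal O^2\to\mathcal O$, with maps $1\mapsto(-v,u)$ and $(p,q)\mapsto up+vq$ for some $u,v\in\mathcal O$. Let $d$ generate the ideal $(u,v)$. Then $H_0(\partial M)=\mathcal O/(d)$. This has finite length, so $d\ne0$. The 1-cycles are therefore generated by $(-v/d,u/d)$, and $H_1(\partial M)\cong\mathcal O/(d)$ as well. Hence $H_1(M;\alpha_t^{-1})$ has length one, and (1) gives the second assertion. ∎

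The determinant of a family of matrices vanishes to order at least the corank. Consequently
$$K_+=\ker A(\alpha)\quad\text{and}\quad K_-=\ker A(\alpha^{-1})$$
are lines in $\mathbb C^n$.

## 3 The dimension at a triangular representation

**Proposition 3.1** *If $\rho\in R(M)$ is upper triangular and has finite centralizer, then $\dim_\rho R(M)\ge4$.*

*Proof.* Write $M=H\cup_\Sigma W$, where $\Sigma=\partial H$ and $W$ consists of a collar of $\Sigma$ and the $n$ two-handles. Seen from the other side, $W$ is $\partial M\times[0,1]$ with $n$ one-handles attached. So $\pi_1(W)$ is the free product of $\mathbb Z^2$ and a free group of rank $n$. The group $\pi_1(\Sigma)$ maps onto $\pi_1(H)$ and $\pi_1(W)$. Hence $R(H)$ and $R(W)$ are closed subvarieties of $R(\Sigma)$, and van Kampen's theorem gives
$$R(M)=R(H)\cap R(W).$$
We examine the three varieties at $\rho$.

(i) The variety $R(H)=G^{n+1}$ is irreducible of dimension $3n+3$.

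(ii) Two $2\times2$ matrices commute exactly when their traceless parts are linearly dependent. Such pairs form an irreducible variety of dimension $6$. The invertible pairs, modulo scalars, form an irreducible subvariety $\mathcal C\subset G^2$ of dimension $4$. Invertible upper triangular matrices that commute up to a scalar do commute, as their diagonal entries show. So $\rho$ lies in $\mathcal C\times G^n\subset R(W)$, which is irreducible of dimension $3n+4$.

(iii) The variety $R(\Sigma)$ is the fibre over $1$ of the product of commutators $G^{2n+2}\to G$. The differential of this map at $\rho$ is the cellular coboundary $C^1\to C^2$ of $\Sigma$ with coefficients in $\operatorname{Ad}\rho$ (see [Go]). Its cokernel is $H^2(\Sigma;\operatorname{Ad}\rho)\cong H^0(\Sigma;\operatorname{Ad}\rho)^*$. This vanishes, because $H^0$ is the Lie algebra of the centralizer. So $R(\Sigma)$ is smooth of dimension $6n+3$ at $\rho$.

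If irreducible subvarieties of dimensions $k$ and $l$ meet at a smooth point of an $m$-dimensional variety, their intersection has dimension at least $k+l-m$ at that point [Mu, Ch. 3]. Therefore
$$\dim_\rho R(M)\ge(3n+3)+(3n+4)-(6n+3)=4.\qquad∎$$

## 4 The variety of representations near $\rho_\alpha$

**Coordinates** Let $G^\circ\subset G$ be the open set of classes $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ with $ad\neq0$. The functions $\mathsf z=a/d$, $\mathsf x=b/d$ and $\mathsf y=c/a$ are coordinates on it. Let $U$ be the set of homomorphisms $\rho\colon F\to G$ such that $\rho(g_0)$ is diagonal and nontrivial, and all $\rho(g_j)$ and $\rho(r_i)$ lie in $G^\circ$. Writing
$$\rho(g_0)=\begin{bmatrix}z_0&0\\0&1\end{bmatrix},\qquad \rho(g_j)=\begin{bmatrix}z_j&x_j\\z_jy_j&1\end{bmatrix}\quad(1\le j\le n)\tag{2}$$
identifies $U$ with a Zariski open set of points $(z,x,y)\in(\mathbb C^*)^{n+1}\times\mathbb C^n\times\mathbb C^n$. It contains all points $(z,x,0)$ and $(z,0,y)$ with $z_0\ne1$. We regard $z$ as a homomorphism $F\to\mathbb C^*$, so that $\rho_\alpha=(\alpha,0,0)$. Set
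$$\mathcal S=U\cap R(M).$$

Conjugation by $\operatorname{diag}(\lambda,1)$ acts on $U$ by $(z,x,y)\mapsto(z,\lambda x,\lambda^{-1}y)$. Letting $\lambda$ tend to $0$ or $\infty$, we see that every invariant regular function $f$ on $U$ satisfies
$$f(z,x,0)=f(z,0,0)=f(z,0,y).\tag{3}$$
In particular, its derivatives in the $x$ and $y$ directions vanish at $\rho_\alpha$.

**Lemma 4.1** *The set $\mathcal S\subset U$ is defined by equations*
$$e_1=\dots=e_n=1,\qquad Px=0,\qquad Qy=0,\tag{4}$$
*where the $e_i$ and the entries of the $n\times n$ matrices $P,Q$ are invariant regular functions on $U$, and*
$$e_i(z,0,0)=z(r_i),\qquad P(z,0,0)=A(z),\qquad Q(z,0,0)=A(z^{-1}).$$

*Proof.* The relation $\rho(r_i)=1$ says that $\rho(r_i)$ has coordinates $(\mathsf z,\mathsf x,\mathsf y)=(1,0,0)$. The function $e_i=\mathsf z(\rho(r_i))$ has the stated properties.

Multiply out $r_i$ using the matrices in (2), with adjugates in place of inverses. The result is a polynomial matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The action of $\lambda$ fixes $d$ and multiplies $b$ by $\lambda$. So each monomial of $b$ is some $x_j$ times an invariant monomial. This gives
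$$\mathsf x(\rho(r_i))=b/d=\sum_jP_{ij}x_j$$
with each $P_{ij}$ invariant.

When $y=0$, the map $w\mapsto \mathsf x(\rho(w))$ vanishes on $g_0$ and satisfies
$$\mathsf x(\rho(ww'))=\mathsf x(\rho(w))+z(w)\,\mathsf x(\rho(w')).$$
This is the product rule of Fox calculus, so $P(z,x,0)\,x=A(z)\,x$ for all $x$. By (3), $P(z,0,0)=A(z)$.

Conjugation by $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ takes $(\mathsf z,\mathsf x,\mathsf y)$ to $(\mathsf z^{-1},\mathsf y,\mathsf x)$. So we may take $Q(z,x,y)=P(z^{-1},y,x)$. ∎

Let $L$ be the tangent line at $t=1$ to the curve $t\mapsto(\alpha_t,0,0)$, and let $K$ be the plane $0\times K_+\times K_-$. We write $T$ for Zariski tangent spaces at $\rho_\alpha$.

**Proposition 4.2** *Near $\rho_\alpha$, the set $\mathcal S$ is the union of a smooth curve of diagonal representations, tangent to $L$, and a smooth surface tangent to $K$. Irreducible representations are dense in the surface, and $T\mathcal S=L\oplus K$.*

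*Proof.* Write $\mathcal S=\mathcal S_0\cup\mathcal S_+\cup\mathcal S_-$, where
$$\mathcal S_0=\mathcal S\cap\{x=y=0\},\qquad \mathcal S_+=\overline{\mathcal S\cap\{x\ne0\}},\qquad \mathcal S_-=\overline{\mathcal S\cap\{y\ne0\}},$$
and the bars denote Zariski closure in $U$. The set $\mathcal S_0$ is open in $\operatorname{Hom}(\Gamma,\mathbb C^*)$. As the first Betti number is one, it coincides near $\rho_\alpha$ with the curve $(\alpha_t,0,0)$.

*The upper bound.* Linearize (4) at $\rho_\alpha$, using (3). The equations $e_i=1$ say that $g_j\mapsto\dot z_j/\alpha(g_j)$ defines a homomorphism $\Gamma\to\mathbb C$, which must be a multiple of $\phi$. The others become $A(\alpha)\dot x=0$ and $A(\alpha^{-1})\dot y=0$. Thus
$$T\mathcal S\subset L\oplus K.\tag{5}$$
By (3) and (4), the lines $\{\alpha\}\times K_+\times0$ and $\{\alpha\}\times0\times K_-$ lie in $\mathcal S$, so $\rho_\alpha$ belongs to both $\mathcal S_+$ and $\mathcal S_-$.

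Since $Px=0$ on $\mathcal S$, the function $\det P$ vanishes on $\mathcal S_+$. Likewise $\det Q$ vanishes on $\mathcal S_-$. At $\rho_\alpha$, the differential of each determinant is zero on $K$ by (3), and nonzero on $L$ by Lemma 2.2. Hence
$$T\mathcal S_+\subset K,\qquad T\mathcal S_-\subset K.\tag{6}$$

*The lower bound.* For $0\ne v\in K_+$, consider the upper triangular representation $\rho_v=(\alpha,v,0)\in\mathcal S$. The identity component of the centralizer of $\rho_v(g_0)$ is the diagonal group, and no nontrivial diagonal element fixes $\rho_v$. So $\rho_v$ has finite centralizer, and Proposition 3.1 gives $\dim_{\rho_v}R(M)\geq4$.

Near $\rho_v$, the set $\mathcal S_+$ equals $\mathcal S$, which is cut out of $R(M)$ by the two equations $\mathsf x(\rho(g_0))=\mathsf y(\rho(g_0))=0$. So $\dim_{\rho_v}\mathcal S_+\ge2$. Letting $v\to0$, we obtain
$$\dim_{\rho_\alpha}\mathcal S_+\ge2.\tag{7}$$

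*Conclusion.* By (6) and (7), $\mathcal S_+$ is a smooth surface at $\rho_\alpha$ with tangent plane $K$. In particular, (5) is an equality. Let $Y$ be the unique irreducible component of $\mathcal S_+$ through $\rho_\alpha$. Since $TY=K$, neither $x$ nor $y$ vanishes identically on $Y$. So the points with $x\ne0$ and $y\neq0$ are dense in $Y$, and therefore $Y\subset\mathcal S_-$. By (6), $\mathcal S_-$ is also a smooth surface at $\rho_\alpha$, and so it agrees with $Y$ near that point.

Finally, a point of $\mathcal S$ with $x\ne0$ and $y\ne0$ is irreducible. Indeed, $\rho(g_0)$ fixes only $0$ and $\infty$, some generator moves $0$ because $x\ne0$, and some generator moves $\infty$ because $y\ne0$. ∎

*Proof of Theorem 1.1.* For small $(p,q)\in\mathbb C^2$ and $\rho\in U$, put
$$\Phi(p,q,\rho)=h\rho h^{-1}\in\operatorname{Hom}(F,G),\qquad h=\begin{bmatrix}1&p\\q&1\end{bmatrix}.$$
On $0\times U$, the map $\Phi$ is the inclusion of the submanifold locally defined by $\mathsf x(\rho(g_0))=\mathsf y(\rho(g_0))=0$. At $\Phi(p,q,\rho_\alpha)$ these two functions are, to first order,
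$$(1-\alpha(g_0))\,p\qquad\text{and}\qquad(1-\alpha(g_0)^{-1})\,q.$$
By the inverse function theorem, $\Phi$ is biholomorphic near $(0,0,\rho_\alpha)$. Since $R(M)$ is invariant under conjugation, $\Phi$ identifies the germs of $\mathbb C^2\times\mathcal S$ and $R(M)$. The orbit of $\rho_\alpha$ has dimension two, so it corresponds to $\mathbb C^2\times\{\rho_\alpha\}$.

By Proposition 4.2, $R(M)$ has exactly two analytic branches at $\rho_\alpha$. They are smooth, of dimensions $3$ and $4$. Their tangent spaces are $\mathbb C^2\oplus L$ and $\mathbb C^2\oplus K$ inside $TR(M)=\mathbb C^2\oplus L\oplus K$, which is the asserted transversality.

An irreducible variety has pure dimension, so the two branches are the germs of two different irreducible components $V_0$ and $V_1$. No other component passes through $\rho_\alpha$. The component $V_1$ contains irreducible representations by Proposition 4.2. Being abelian is a Zariski closed condition that holds on a neighbourhood of $\rho_\alpha$ in $V_0$, so it holds on all of $V_0$. ∎

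**Example 4.3** Let $M$ be the orientable $I$-bundle over the Klein bottle, so that $\Gamma=\langle g_0,g_1\mid g_0g_1g_0^{-1}g_1\rangle$. Take $\alpha(g_0)=-1$ and $\alpha(g_1)=1$. Then $\rho_\alpha$ is trivial on the boundary group $\langle g_0^2,g_1\rangle$. Here $A(z)=z_0+z_1$, and $P$ and $Q$ both equal $z_0+z_1$ times a unit. The curve of Proposition 4.2 is $\{z_1=1,\ x=y=0\}$, and the surface is $\{z_0=-1,\ z_1=1\}$.

## 5 The two curves of characters through $\chi_\alpha$

Let $\pi\colon R(M)\to X(M)$ be the quotient map, which is surjective. We use two basic facts about a reductive group acting on a complex affine variety [MFK, Ch. 1, §2].

(a) Taking invariants is exact on rational $G$-modules. If $Z$ is closed and invariant, then $\pi(Z)$ is closed, with coordinate ring $\mathbb C[Z]^G$.

(b) Given two disjoint closed invariant sets, some invariant regular function is $0$ on the first and $1$ on the second.

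Since $G$ is connected, it preserves each component of $R(M)$. Put $X_i=\pi(V_i)$.

**Lemma 5.1** *The varieties $X_0$ and $X_1$ are curves.*

*Proof.* The orbit of $\rho_\alpha\in V_0$ has dimension $2$. For small $v\ne0$, the representation $\rho_v$ lies in $V_1$ and its orbit has dimension $3$. So general orbits in $V_i$ have codimension at most one, and $\dim X_i\le1$.

The characters $\chi_{\alpha_t}$ vary with $t$, so $X_0$ is not a point. For $X_1$, take an irreducible $\rho\in V_1\cap\mathcal S$. A group is not the union of two proper subgroups, so some $\rho(\gamma)=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ is neither upper nor lower triangular. The trace of the commutator of matrices representing the images of $g_0$ and $\gamma$ is an invariant regular function on $R(M)$. Its value at $\rho_\alpha$ is $2$, and its value at $\rho$ is
$$2-\frac{(z_0-1)^2\,bc}{z_0\,(ad-bc)}\ne2.$$
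So $X_1$ is not a point either. ∎

*Proof of Theorem 1.2.* The orbit $\Omega$ of $\rho_\alpha$ is closed. Indeed, an orbit in its boundary would have dimension less than two. The only such orbit is that of the trivial representation, whose character differs from $\chi_\alpha$ because $\alpha\ne1$.

Let $I_0,I_1,I\subset\mathbb C[R(M)]$ be the ideals of $V_0,V_1,\Omega$. By Theorem 1.1 and homogeneity, the scheme $V_0\cap V_1$ contains the smooth variety $\Omega$ and has the same tangent space at each point of $\Omega$. Hence $I_0+I_1=I$ locally along $\Omega$.

Let $Z$ be the union of the other components of $R(M)$, the singular loci of $V_0$ and $V_1$, and the support of $I/(I_0+I_1)$. This set is closed, invariant and disjoint from $\Omega$. By (b), choose an invariant function $f$ that is $0$ on $Z$ and $1$ on $\Omega$. Replace $R(M)$ and $X(M)$ by their affine open subsets $\{f\ne0\}$. Then
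$$R(M)=V_0\cup V_1,\qquad V_0\text{ and }V_1\text{ are smooth},\qquad I_0+I_1=I.$$

In particular $X(M)=X_0\cup X_1$. The ring of invariants of a normal domain is normal, so $\mathbb C[X_i]=\mathbb C[V_i]^G$ is normal. Thus $X_i$ is a normal curve, and hence smooth.

By (a), the maximal ideal $\mathfrak m=I^G$ of $\chi_\alpha$ is
$$\mathfrak m=I_0^G\oplus I_1^G,$$
where the sum is direct because $I_0\cap I_1=0$. The summands are the ideals of $X_0$ and $X_1$. A vector tangent to both curves at $\chi_\alpha$ therefore annihilates $\mathfrak m$, and is zero. So the curves are distinct and have distinct tangent lines. Finally, $I_0^G\cong\mathfrak m/I_1^G$ is the ideal of a point on the smooth curve $X_1$, so it is locally principal, and likewise for $I_1^G$. Hence $\dim\mathfrak m/\mathfrak m^2\le2$, and the two lines span the Zariski tangent space of $X(M)$ at $\chi_\alpha$. ∎

**Remark 5.2** When $\alpha$ takes values in $\{\pm1\}$, as in Example 4.3, the stabilizer of $\rho_\alpha$ is not the diagonal group but its normalizer. The proof above covers this case with no separate argument.

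## References

[AM] S. Akbulut, J. McCarthy, *Casson's invariant for oriented homology 3-spheres*, Princeton University Press (1990).

[BA00] L. Ben Abdelghani, *Espace des représentations du groupe d'un nœud classique dans un groupe de Lie*, Ann. Inst. Fourier 50 (2000).

[BA02] L. Ben Abdelghani, *Variété des caractères et slice étale de l'espace des représentations d'un groupe*, Ann. Fac. Sci. Toulouse Math. 11 (2002).

[BH] L. Ben Abdelghani, M. Heusener, *On the local structure of the $\mathrm{SL}(n,\mathbb C)$ representation variety of knot groups*, arXiv:2404.09548.

[Bu] G. Burde, *Darstellungen von Knotengruppen*, Math. Ann. 173 (1967).

[CS] M. Culler, P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983).

[dR] G. de Rham, *Introduction aux polynômes d'un nœud*, Enseign. Math. 13 (1967).

[FG] E. Falbel, A. Guilloux, *Dimension of character varieties for 3-manifolds*, arXiv:1510.00567.

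[FK] C. Frohman, E. Klassen, *Deforming representations of knot groups in $\mathrm{SU}(2)$*, Comment. Math. Helv. 66 (1991).

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[He] C. Herald, *Existence of irreducible representations for knot complements with nonconstant equivariant signature*, Math. Ann. 309 (1997).

[HK] M. Heusener, J. Kroll, *Deforming abelian $\mathrm{SU}(2)$-representations of knot groups*, Comment. Math. Helv. 73 (1998).

[HP05] M. Heusener, J. Porti, *Deformations of reducible representations of 3-manifold groups into $\mathrm{PSL}_2(\mathbb C)$*, Algebr. Geom. Topol. 5 (2005) 965–997.

[HP15] M. Heusener, J. Porti, *Representations of knot groups into $\mathrm{SL}_n(\mathbb C)$ and twisted Alexander polynomials*, Pacific J. Math. 277 (2015).

[HPS] M. Heusener, J. Porti, E. Suárez Peiró, *Deformations of reducible representations of 3-manifold groups into $\mathrm{SL}_2(\mathbb C)$*, J. Reine Angew. Math. 530 (2001).

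[Li] Y. Liu, *Deforming abelian elliptic $\mathrm{SL}(2,\mathbb R)$-representations of knot groups*, arXiv:2510.19748.

[Mi] J. Milnor, *A duality theorem for Reidemeister torsion*, Ann. of Math. 76 (1962).

[Mu] D. Mumford, *Algebraic geometry I: Complex projective varieties*, Springer (1976).

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric invariant theory*, 3rd ed., Springer (1994).

[Ri] R. Riley, *Nonabelian representations of 2-bridge knot groups*, Quart. J. Math. Oxford 35 (1984).

[Sh] D. Shors, *Deforming reducible representations of knot groups in $\mathrm{SL}_2(\mathbb C)$*, thesis, UCLA (1991). Cited after [HP05]; not consulted.
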